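\documentclass[10pt]{article}

\usepackage{tikz, float}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ushape}[3]{\draw[fill=#3] (#1,#2)--++(3,0)--++(0,2)--++(-1,0)--++(0,-1)--++(-1,0)--++(0,1)--++(-1,0)--cycle;}

\begin{document}
\baselineskip = 15pt

\title{A Short Proof of the Undecidability of\\ Translational Tiling with $6$ Polycubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhang proved that no algorithm can decide whether a set of $6$ polycubes tiles $\Z^3$ by translations. This paper gives a short proof of their theorem by a direct reduction from Wang's domino problem. One of the polycubes is the flat U-pentomino. The other five are posts of cross-section $3\times 2$, with some copies of the U-pentomino cut out and four copies attached.
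\end{abstract}

\section{Introduction}

Undecidability in tiling goes back to a question of Wang \cite{wang61} about unit squares with colored edges, now called \textit{Wang tiles}. For Wang tiles $i$ and $j$, write $i\to_1 j$ if the east color of $i$ is the west color of $j$, and $i\to_2 j$ if the north color of $i$ is the south color of $j$. Let $e_1=(1,0)$ and $e_2=(0,1)$. A finite nonempty set $W$ of Wang tiles \textit{tiles the plane} if there is a map $f\colon\Z^2\to W$ with $f(v)\to_r f(v+e_r)$ for all $v\in\Z^2$ and $r\in\{1,2\}$. \textit{Wang's domino problem} asks whether a given $W$ has this property.

\begin{Theorem}[Berger \cite{b66}]\label{thm_berger}
No algorithm decides whether a given finite set of Wang tiles tiles the plane.
\end{Theorem}

Golomb \cite{g70} carried this result over to polyominoes, using one polyomino for each Wang tile. Ollinger \cite{o09} then asked what happens when the number of shapes is fixed.

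\begin{Problem}[Translational tiling with $k$ tiles]
Fix $n$ and $k$. Is it decidable, given $k$ finite subsets of $\Z^n$, whether $\Z^n$ can be partitioned into translates of them?
\end{Problem}

In the plane, undecidability was shown for $k=11$ by Ollinger \cite{o09}. Later improvements include $k=8$ by Yang and Zhang \cite{yz8}, $k=5$ by Kim \cite{kim5}, and $k=4$ by Stade \cite{stade}. This paper concerns the following result on \textit{polycubes}, the finite face-connected subsets of $\Z^3$.

\begin{Theorem}[Yang and Zhang \cite{yz6}]\label{thm_main}
No algorithm decides whether a given set of $6$ polycubes tiles the $3$-dimensional space by translations.
\end{Theorem}

The number of polycubes has since been lowered to $3$ by Yang and Zhang \cite{yz3}, to $2$ by Kim \cite{kim2}, and to $1$ by Demaine and Langerman \cite{dl1}. The proofs in \cite{kim5,stade,yz6,yz3} first force the tiles into a prescribed global pattern, and then use further devices to store and compare the colors of Wang tiles. The proof in \cite{kim2} passes through an auxiliary cyclic triomino problem, encodes its three-way constraints by disconnected tiles, and makes these tiles connected by a separate construction. The proof in \cite{dl1} combines that last construction with the Sudoku method of Greenfeld and Tao \cite{gt} and an encoding adapted from \cite{openai}.

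The contribution of this paper is a short proof of Theorem \ref{thm_main}, which relies only on Theorem \ref{thm_berger} and K\H{o}nig's lemma. Each Wang tile is represented by the height at which a vertical post stands. A post has two keys, and these must enter grooves of the posts to its east and north. This one contact forces the neighbors to exist, aligns them, and checks the colors. Thus no separate alignment device or auxiliary tiling problem is needed, and the tiles are connected as they stand.

Several ingredients come from earlier work, the closest being that of Kim. Storing a symbol in the height of a sliding column is an idea of \cite{kim2,yz3}. Our U-pentomino around a spine is a variant of the ring-shaped filler around a pole in \cite[Section 4.2]{kim2}, and Lemma \ref{lem_notch} is the analogue of Kim's observation that one ring cannot fill the hole of another. Keys with several admissible positions, where a small tile plugs the unused ones, appear in \cite{kim5}; the staples of \cite{dl3,stade} play a similar role. Heights in geometric progression serve as a Golomb ruler in \cite{yz3}. What we add is to make the keys out of the filler itself, so that they force the grid of posts, and to obtain consistency of the encoding by summing height differences around a square.

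Section \ref{sec_block} introduces the building blocks. Section \ref{sec_proof} constructs the polycubes and proves Theorem \ref{thm_main}. Section \ref{sec_conclude} ends with a question.

\section{Building Blocks}\label{sec_block}

We write a cell of $\Z^3$ as $(p,z)$, where $p\in\Z^2$ and $z$ is the \textit{height}. The two coordinates of $p$ increase to the east and to the north. Let
\[
R=\{-1,0,1\}\times\{-1,0\},\qquad U=R\setminus\{(0,0)\},\qquad u_1=(3,0),\qquad u_2=(0,2).
\]
The rectangles $R+xu_1+yu_2$ $(x,y\in\Z)$ partition $\Z^2$. A \textit{clip} is a set $(U+p)\times\{z\}$, and its \textit{notch} is the cell $(p,z)$ (see Figure \ref{fig_clip}).

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.55]
\Ushape{0}{0}{gray!20}
\draw[dashed, black!50] (0,0) grid (3,2);
\node at (1.5,1.5) {$\times$};
\end{tikzpicture}
\end{center}
\caption{A clip and its notch, seen from above.}\label{fig_clip}
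\end{figure}

\begin{Lemma}\label{lem_notch}
If a clip contains the notch of another clip, then the two clips overlap.
\end{Lemma}

\begin{proof}
Every cell of a clip has a west, east or south neighbor in that clip. These three neighbors of the notch all belong to the other clip.
\end{proof}

We also prepare the Wang tiles. Call $W$ \textit{typed} if each $i\in W$ is given a \textit{type} $\tau(i)\in\Z_5=\{0,1,2,3,4\}$ such that
\begin{equation}\label{eq_type}
i\to_r j\quad\Longrightarrow\quad \tau(j)=\tau(i)+r \ \text{ in } \Z_5 .
\end{equation}

\begin{Lemma}\label{lem_type}
From any set of Wang tiles one can compute a typed set that tiles the plane if and only if the original set does.
\end{Lemma}

\begin{proof}
Replace each tile by five copies, one of each type. In the copy of type $t$, append $t$ to the west and south colors, $t+1$ to the east color, and $t+2$ to the north color. Then \eqref{eq_type} holds. A tiling by the copies gives a tiling by the originals. Conversely, a tiling by the originals lifts to the copies if we use type $x+2y$ at $(x,y)$.
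\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

Let $W$ be a typed set of Wang tiles. By Theorem \ref{thm_berger} and Lemma \ref{lem_type}, it suffices to compute $6$ polycubes that tile $\Z^3$ if and only if $W$ tiles the plane.

\subsection{The Six Polycubes}

Name the Wang tiles by distinct powers of $100$, so that
\[
W=\{100,\,100^2,\,\dots,\,M\},\qquad M=100^{|W|},
\]
and let $I=\{-2M,\dots,2M-1\}$. Number the ten pairs $(t,r)\in\Z_5\times\{1,2\}$ by distinct integers $w(t,r)\in\{10,\dots,19\}$. For $t\in\Z_5$, let $G_t$ be the set of all the numbers
\begin{equation}\label{eq_groove}
i-j\quad\text{and}\quad i-j+w(\tau(i),r),\qquad\text{where } r\in\{1,2\},\ \ i\to_r j,\ \ \tau(j)=t .
\end{equation}
Here $i\ne j$ by \eqref{eq_type}, so $100\le|i-j|\le M-100$. Hence
\begin{equation}\label{eq_range}
19<|g|<M\qquad\text{for all } g\in G_t .
\end{equation}

The polycube $P_t$ is the union of the following disjoint parts (see Figure \ref{fig_post}):
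\begin{itemize}
\item the \textit{spine} $\{(0,0)\}\times I$;
\item the \textit{sleeve} $U\times(I\setminus G_t)$;
\item for $r=1,2$, the \textit{$r$-th key} $(U+u_r)\times\{0,\,w(t,r)\}$.
\end{itemize}
In other words, we cut the clips at the heights in $G_t$ out of the box $R\times I$, leaving \textit{grooves}, and attach two clips on the east side and two on the north side. We call the translate $P_t+(p,z)$ a \textit{post} of type $t$, standing over $p$ at height $z$.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.34]
\foreach \x in {0,13,22,31}
{
\Ushape{\x}{0}{gray!20}
}
\draw[dashed, black!60] (6.5,0) rectangle (9.5,2);
\foreach \x in {1,7.5,14,23,32}
{
\draw[fill=black!70] (\x,1) rectangle ++(1,1);
}
\Ushape{16}{0}{orange!60}
\Ushape{13}{2}{orange!60}
\Ushape{25}{0}{orange!60}
\Ushape{31}{2}{orange!60}
\node at (1.5,-1.2) {\small other $z\in I$};
\node at (8,-1.2) {\small $z\in G_t$};
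\node at (16,-1.2) {\small $z=0$};
\node at (25,-1.2) {\small $z=w(t,1)$};
\node at (32.5,-1.2) {\small $z=w(t,2)$};
\end{tikzpicture}
\end{center}
\caption{All the layers of $P_t$: spine (dark), sleeve (light) and keys (orange).}\label{fig_post}
\end{figure}

Each $P_t$ is connected. Indeed, every clip of the sleeve shares a face with the spine. By \eqref{eq_range} there is no groove at the heights $0,\dots,19$, so every clip of a key shares a face with the sleeve. No two of the $P_t$ are translates of each other, since their keys have different spacings.

Our six polycubes are $P_0,\dots,P_4$ and the clip $U\times\{0\}$. They are computable from $W$.

\subsection{Tiling the Space}

\noindent\textbf{From the plane to the space.}
Let $f\colon\Z^2\to W$ be a Wang tiling. For $v=(x,y)$ put $p_v=xu_1+yu_2$, so that the columns $(R+p_v)\times\Z$ partition $\Z^3$. Over each $p_v$, place posts of type $\tau(f(v))$ at all the heights in $f(v)+4M\Z$.

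Fix $v$, and put $j=f(v)$ and $i_r=f(v-e_r)$. Since $|I|=4M$, the spines and sleeves over $p_v$ cover their column exactly once, except for the grooves at the heights $j+G_{\tau(j)}+4M\Z$. The only other parts that meet this column are the $r$-th keys of the posts over $p_{v-e_r}$, for $r=1,2$. They consist of the clips $(U+p_v)\times\{z\}$ with
\[
z\in\{\,i_r,\ i_r+w(\tau(i_r),r)\,\}+4M\Z .
\]
As $i_r\to_r j$, each of these clips fills a groove, by \eqref{eq_groove}. The tiles $i_1$ and $i_2$ have different types, so they are different multiples of $100$. The four numbers in braces are therefore distinct, and they lie between $0$ and $4M$, so no groove is filled twice. Putting a single clip in each remaining groove completes a tiling of $\Z^3$.

\medskip
\noindent\textbf{From the space to the plane.}
Consider any tiling of $\Z^3$ by translates of the six polycubes. Splitting every post into its spine and its clips gives a partition of $\Z^3$ into spines and clips. By Lemma \ref{lem_notch}, \textit{the notch of each of these clips lies in a spine}. Every tile contains a clip, so the tiling contains a post.

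\begin{itemize}
\item \textit{Each post has two neighbors.} Let $X=P_t+(p,z)$ be a post of the tiling, let $r\in\{1,2\}$, and put $w=w(t,r)$. The lower clip of the $r$-th key of $X$ has notch $(p+u_r,z)$. This cell lies in the spine of another post $P_s+(p+u_r,z')$, which we denote by $N_rX$. We claim that
\begin{equation}\label{eq_step}
z'-z=j-i\quad\text{for some } i\to_r j \text{ with } \tau(i)=t,\ \tau(j)=s .
\end{equation}
Put $g=z-z'$, so that $g\in I$. The lower clip is disjoint from the sleeve of $N_rX$, so $g\in G_s$. Then $g+w\in I$ by \eqref{eq_range}, and the upper clip gives $g+w\in G_s$ in the same way.

Modulo $100$, every element of $G_s$ is $0$ or one of $10,\dots,19$. If $g$ were of the second kind, then $g+w$ would be one of $20,\dots,38$ modulo $100$. Hence $g\equiv0$ and $g+w\equiv w$. By \eqref{eq_groove}, we have $g+w=i-j+w(\tau(i),r')$ for some $r'$ and some $i\to_{r'}j$ with $\tau(j)=s$. Comparing residues gives $w(\tau(i),r')=w(t,r)$. So $\tau(i)=t$, $r'=r$ and $g=i-j$, which proves \eqref{eq_step}.

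\item \textit{The neighbors form a grid.} The posts $N_1N_2X$ and $N_2N_1X$ both stand over $p+u_1+u_2$. By \eqref{eq_step}, their heights differ from $z$ by less than $2M$. So both spines contain the cell $(p+u_1+u_2,z)$, and the two posts are the same. Thus $N_1$ and $N_2$ commute. Fix one post $X$, and put $X_v=N_1^xN_2^yX$ for $v=(x,y)$ in the quadrant $x,y\ge0$. Then $X_{v+e_r}=N_rX_v$.

\item \textit{The grid carries a Wang tiling.} For each edge from $v$ to $v+e_r$ in the quadrant, apply \eqref{eq_step} to $X_v$. Label the end of the edge at $v$ by $i$, and the other end by $j$. Every label at a vertex $v$ then has the type of $X_v$. Name the eight labels on a unit square as in Figure \ref{fig_square}.

\begin{figure}[H]
\begin{center}
\begin{tikzpicture}[scale=0.75]
\draw[thick] (0,0) rectangle (3,3);
\foreach \x in {0,3}
\foreach \y in {0,3}
{
\fill (\x,\y) circle (0.08);
}
\node at (0.6,-0.35) {$a$};  \node at (2.4,-0.35) {$b$};
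\node at (3.35,0.6) {$b'$};  \node at (3.35,2.4) {$d$};
\node at (-0.35,0.6) {$a'$}; \node at (-0.35,2.4) {$c$};
\node at (0.6,3.35) {$c'$};  \node at (2.4,3.35) {$d'$};
\node at (0.3,0.35) {\footnotesize $t$};
\node at (2.4,0.35) {\footnotesize $t+1$};
\node at (0.6,2.65) {\footnotesize $t+2$};
\node at (2.4,2.65) {\footnotesize $t+3$};
\end{tikzpicture}
\end{center}
\caption{The labels (outside) and the types (inside) on a unit square.}\label{fig_square}
\end{figure}

The two paths from the southwest corner to the northeast corner gain the same height. So $(b-a)+(d-b')=(c-a')+(d'-c')$, that is,
\begin{equation}\label{eq_square}
a'+b+c'+d=a+b'+c+d' .
\end{equation}
By the uniqueness of expansions in base $100$, the two sides consist of the same four Wang tiles. By \eqref{eq_type}, the corners have four different types $t,t+1,t+2,t+3$. Therefore $a=a'$, $b=b'$, $c=c'$ and $d=d'$.

Applying this to the four squares around a vertex $v=(x,y)$ with $x,y\ge1$, we see that all four labels at $v$ are one Wang tile $f(v)$. By \eqref{eq_step}, $f(v)\to_r f(v+e_r)$. So $W$ tiles a quadrant, hence arbitrarily large squares, and hence the plane by K\H{o}nig's lemma.
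\end{itemize}

This completes the proof of Theorem \ref{thm_main}. \qed

\medskip
\noindent\textbf{Remark 1}. Theorem \ref{thm_main} also holds for solid polycubes in $\mathbb{R}^3$ with arbitrary real translations. Given such a tiling, choose a translate of $\Z^3$ that misses the boundaries of its countably many unit cubes. Each unit cube contains exactly one of these points, so the tiling induces a tiling of $\Z^3$ by the same polycubes. The converse is immediate.

\medskip
\noindent\textbf{Remark 2}. A small change recovers the result of \cite{yz3} for $3$ polycubes. After Lemma \ref{lem_type}, the relation $i\to_r j$ implies $i\ne j$. Apply the construction of that lemma again with $\Z_2$ in place of $\Z_5$, which preserves this property, and use only the new types. There are now two posts, and only the deduction from \eqref{eq_square} changes. The types give $\{a',c'\}=\{a,c\}$ and $\{b,d\}=\{b',d'\}$ as multisets. Since $a'\to_2c$ and $b'\to_2d$, we have $a'\ne c$ and $b'\ne d$, and the same four equalities follow. Adding stacks of clips as redundant tiles then gives undecidability for every $k\ge3$.

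\section{Conclusion}\label{sec_conclude}

A U-pentomino and five grooved posts, or even two, can simulate any set of Wang tiles. The argument does not reach a single post: with only one type, \eqref{eq_square} also holds whenever opposite edges of a square carry the same labels. So it does not recover the results of \cite{dl1,kim2}, and we leave the following question.

\begin{Problem}
Is there a comparably short proof of undecidability for two polycubes, or for one?
\end{Problem}

\end{document}
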